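# Identification of $Wb\bar b$ Production via Double Parton Scattering at the LHC without a Single Parton Template

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that double parton scattering (DPS) in $pp\to Wb\bar bX\to\ell\nu b\bar bX$ can be identified and measured without a prediction of the rate or momentum spectra of the single parton process. At lowest order, single parton scattering produces the $b\bar b$ pair with spin one. This implies a sharp inequality between the numbers of forward and central events in the pair rest frame, valid for any parton distributions, $b$ mass and acceptance. Gluon fusion in a second scattering violates the inequality for every spin and color state of the gluons. For uncorrelated partons the violation reaches a factor of 15 inside the standard jet cuts. We construct a finite-sample test and an estimator of $\sigma_{\rm eff}$ from which the lowest-order background cancels identically. The contribution of the next-to-leading order quark-gluon channel to this estimator is power suppressed. Other corrections enter the test through one assumed tolerance on the angular shape. In an analytic model normalized to published 7 TeV yields, the test with the lowest-order shape is expected to reach $5\sigma$ with 160 fb$^{-1}$.

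## I. Introduction

The experiments at the Large Hadron Collider (LHC) have recorded several hundred inverse femtobarns. With samples of this size, most studies of multiparton interactions are limited by knowledge of the background rather than by the number of events.

A final state $AB$ can arise from one hard collision, single parton scattering (SPS), or from two hard collisions between the same protons, double parton scattering (DPS). For distinct subprocesses the DPS rate is conventionally written

$$d\sigma^{\rm DPS}_{AB}=\frac{d\sigma_A\,d\sigma_B}{\sigma_{\rm eff}} . \tag{1}$$

The effective cross section $\sigma_{\rm eff}$ carries information on how partons are distributed and correlated in the proton.

Berger, Jackson, Quackenbush and Shaughnessy [1] proposed to observe DPS in $Wb\bar b$ production. They simulated both components at next-to-leading order (NLO) and selected events in which the $b\bar b$ and $\ell\nu$ systems are separately balanced in transverse momentum. For 10 fb$^{-1}$ at 7 TeV and $\sigma_{\rm eff}=12$ mb, their balance cut retains 173 DPS events, 114 SPS $Wb\bar b$ events and 83 events from reducible backgrounds. This gives $S/\sqrt B=12.3$, and a two-dimensional cut gives 15.2.

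These significances treat the SPS yield as known, but its perturbative series converges slowly. In an 8 TeV fiducial region without a jet veto, the first three orders give 210, 468 and 653 fb [2] (see also [3]). A shift of 40% in the 114 SPS events would change the inferred DPS yield by a quarter.

Later work largely shares this dependence. The measurements in $W+2$ jets [4,5] and in four jets [6] fit simulated SPS templates, and the result of [6] varies strongly with the template. Same-sign $WW$ production [7] has little SPS background but a very small rate. Andersen *et al.* [8] obtain purities of 50–90% in $Z+$jets with a tight cut on the $Z$ transverse momentum, and they suggest subtracting the rest with an NLO calculation. Kom, Kulesza and Stirling [9] suppress SPS by requiring a large rapidity separation between the two subsystems. In proton-nucleus collisions, the centrality dependence removes SPS without a template, also for $Wb\bar b$ [10], but it isolates scattering on two different nucleons.

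In this paper we replace the SPS prediction in $pp$ collisions by an inequality between event counts. Its ingredients are standard: the angular distribution of a spin-one current and its positivity, familiar from the Drell-Yan process [11], and the helicity amplitudes for $gg\to b\bar b$ [12]. Parke and Veseli [13] used spin correlations to separate $Wg^*$ from $WH$, and gluon polarization in heavy-quark DPS was studied in [14]. We know of no earlier use of these ingredients to bound or cancel SPS in a DPS measurement.

Section II derives the angular structure of the two components. Section III proves the bound on SPS and examines higher orders. In Sec. IV we show that DPS violates the bound, construct the test and the estimator, and estimate the luminosity needed. Section V summarizes. No events were simulated for this work. Every new number follows from the formulas displayed.

## II. DPS and SPS contributions in the $b\bar b$ rest frame

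Let $P$ be the momentum of the $b\bar b$ pair, with mass $m$, rapidity $Y$ and transverse momentum $P_T$, and let $\beta^2=1-4m_b^2/m^2$. The unit vector $\mathbf n=(\theta,\phi)$ is the direction of the $b$ quark in the Collins-Soper rest frame of the pair [11]. We do not distinguish $b$ from $\bar b$, so $\mathbf n$ and $-\mathbf n$ are identified. We write

$$c=|\cos\theta|=\tanh(\Delta/2).$$

For massless quarks and $P_T=0$, $\Delta$ is the rapidity separation of the two $b$ jets.

The symbol $\xi$ denotes $P$ together with the remaining observed variables, such as the lepton momentum and the missing transverse momentum. The longitudinal momentum of the neutrino is never needed. We use the four-flavor scheme and neglect $V_{ub}$ and $V_{cb}$.

### A. Single parton scattering

At leading order (LO), the only QCD channel is $q\bar q'\to Wg^*$ with $g^*\to b\bar b$. The amplitude has the form $V_\mu\,\bar u(p_b)\gamma^\mu v(p_{\bar b})$, where $V_\mu$ depends on $P$ but not on $\mathbf n$. The sum over the heavy-quark spins gives

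$$L^{\mu\nu}=4\left(p_b^\mu p_{\bar b}^\nu+p_b^\nu p_{\bar b}^\mu-\tfrac12 m^2g^{\mu\nu}\right).$$

In the rest frame of the pair,

$$L^{0\mu}=0,\qquad L^{ij}=2m^2\left(\delta^{ij}-\beta^2n^in^j\right). \tag{2}$$

The two-body phase space is uniform in $\mathbf n$, and the incoming momentum fractions do not depend on $\mathbf n$. Summing ${\rm Re}\,V_iV_j^*$ over colors, helicities, flavors and unobserved momenta therefore gives

$$\frac{d\sigma^{\rm SPS}}{d\xi\,d\Omega}={\rm tr}\left[T(\xi)\left(1-\beta^2\mathbf n\mathbf n^T\right)\right],\qquad T(\xi)\succeq0 . \tag{3}$$

Here $T$ is a real positive semidefinite $3\times3$ matrix, and we use no other property of it. Equation (3) survives any change of parton distributions and any $K$ factor that depends on $\xi$. It also holds for every higher-order contribution in which the $b$ line has a single gluon vertex. This includes collinear initial-state radiation with its recoil.

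With $T_L=T_{zz}$ and $T_\perp=T_{xx}+T_{yy}$, the average of Eq. (3) over $\phi$ is proportional to $1+\lambda c^2$, where

$$\lambda=\frac{\beta^2(T_\perp-2T_L)}{2T_L+(2-\beta^2)T_\perp},\qquad -1\le\lambda\le1 . \tag{4}$$

### B. Double parton scattering

In DPS the pair is made mainly by $gg\to b\bar b$. The small $q\bar q\to b\bar b$ part has the form (3), and the methods below treat it as background.

For $m_b\to0$ the tree amplitude vanishes unless the gluons have $J_z=\pm2$ along the beam. Up to constant factors, the nonzero amplitudes are [12]

$${\cal A}_{\pm,\sigma}=e^{\pm2i\phi}\left(\frac{1+\sigma\cos\theta}{1-\sigma\cos\theta}\right)^{1/2}\Big(\{t^a,t^b\}+\cos\theta\,[t^a,t^b]\Big). \tag{5}$$

The index $\sigma=\pm1$ labels the two quark helicity configurations. The pair thus has spin at least two.

The gluons may be correlated with the partons that produce the $W$. We allow them an arbitrary positive density matrix in helicity and color, with arbitrary dependence on $\xi$. This is the parton-model setting; evolved color distributions need not be positive [15].

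The average over $\phi$ removes the interference between $J_z=2$ and $J_z=-2$. The sum over $\sigma$ gives the factor $2(1+c^2)/(1-c^2)$. The color cross term is odd in $\cos\theta$ and cancels when $b$ and $\bar b$ are identified. What remains is

$$\frac{d\sigma^{\rm DPS}}{d\xi\,dc}=(1+c^2)\,r(c),\qquad r(c)=\frac{\alpha(\xi)+\gamma(\xi)c^2}{1-c^2},\qquad \alpha,\gamma\ge0 . \tag{6}$$

The coefficients $\alpha$ and $\gamma$ are the mean squared norms of the two color structures. For uncorrelated colors these norms are $28/3$ and $12$, so that $\alpha:\gamma=7:9$ and

$$r\propto\frac{7+9c^2}{1-c^2}=8\cosh\Delta-1 . \tag{7}$$

By Eq. (4), $1+c^2$ is the most forward shape available to spin one. DPS exceeds it by a factor that grows exponentially with $\Delta$.

## III. SPS background rejection

Let $\epsilon(\xi,\mathbf n)$ be the known selection efficiency, including all cuts. For $\kappa\ge1$, define the background hypothesis $H_\kappa$ to consist of all event densities

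$$\frac{dB}{d\xi\,d\Omega}=\epsilon\,h\;{\rm tr}\left[T\left(1-\beta^2\mathbf n\mathbf n^T\right)\right],\qquad \sup_{\mathbf n}h\le\kappa\inf_{\mathbf n}h . \tag{8}$$

The matrix $T(\xi)\succeq0$ and the function $h(\xi,\mathbf n)>0$ are otherwise arbitrary. The supremum and infimum run over the accepted directions at fixed $\xi$. The LO process belongs to $H_1$. The tolerance $\kappa$ allows for distortion of the angular shape by higher orders and by jet resolution.

Even $H_1$ is too large for a conventional counting experiment. Any single event count, including those of [1], can be reproduced by rescaling $T$. Any distribution in $\xi$ can be reproduced by taking $T$ proportional to the unit matrix with a suitable coefficient. This covers the $W$ and pair transverse momenta and the azimuthal angle between them. A test of $H_\kappa$ must use $\mathbf n$.

Choose two disjoint sets of directions, a central set $C$ and a forward set $F$, which may depend on $\xi$. Define

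$$G_{C,F}(\xi)=\int_{C,F} d\Omega\;\epsilon\left(1-\beta^2\mathbf n\mathbf n^T\right),\qquad \rho(\xi)=\text{largest eigenvalue of }G_C^{-1}G_F . \tag{9}$$

The matrix $G_C$ is positive definite whenever the accepted part of $C$ has nonzero solid angle. The number $\rho$ depends only on kinematics and on $\epsilon$.

**Every background in $H_\kappa$ satisfies the spin-one bound**

$$\frac{dB_F}{d\xi}\le\kappa\,\rho(\xi)\,\frac{dB_C}{d\xi}, \tag{10}$$

**and the constant cannot be lowered.**

To prove it, note that $\rho G_C-G_F\succeq0$ by the definition of $\rho$. The trace of a product of two positive semidefinite matrices is nonnegative. Hence

$$\frac{dB_F}{d\xi}\le(\sup h)\,{\rm tr}\,TG_F\le\kappa\,(\inf h)\,\rho\;{\rm tr}\,TG_C\le\kappa\rho\,\frac{dB_C}{d\xi}.$$

Equality holds for $T=vv^T$ with $G_Fv=\rho\,G_Cv$, when $h=\kappa$ on $F$ and $h=1$ on $C$.

The same argument gives all linear constraints on $H_1$. For a weight $w(\xi,\mathbf n)$, set $G_w=\int d\Omega\,w\,\epsilon\,(1-\beta^2\mathbf n\mathbf n^T)$. Then

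$$\int w\,dB=\int d\xi\;{\rm tr}\,TG_w . \tag{11}$$

Testing with $T=vv^T$ shows that this is nonpositive throughout $H_1$ exactly when $G_w\preceq0$ for almost all $\xi$. It vanishes throughout $H_1$ exactly when $G_w=0$. We call a weight with $G_w=0$ a *null weight*.

### A. Acceptance

Equation (9) handles any cuts, including lepton isolation. It takes a simple form when $C$ and $F$ are complete bands in $\phi$.

Suppose each jet must have $p_T>p_0$ and $|y|<y_0$. In the frame where $P_z=0$, the quarks have $|p_z|=\beta mc/2$. Their transverse momenta are $\mathbf P_T/2\pm\mathbf v$, with $|\mathbf v|\ge\frac12\beta m\sqrt{1-c^2}$. All azimuths therefore pass the jet cuts if

$$u\equiv\beta m\sqrt{1-c^2}-P_T\ge2p_0,\qquad |Y|+{\rm arsinh}\frac{\beta mc}{u}\le y_0 . \tag{12}$$

Let $c_{\max}(\xi)$ be the largest $c$ that satisfies both conditions. Take $C=[0,c_1]$ and $F=[c_2,c_3]$ with $c_1\le c_2<c_3\le c_{\max}$.

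The ratio $\int_F(1+\lambda c^2)\,dc\big/\!\int_C(1+\lambda c^2)\,dc$ increases with $\lambda$, because $c^2$ is larger on $F$ than on $C$. By Eq. (4), the bound (10) then holds for any $m_b$ with

$$\rho=\frac{\Phi(c_3)-\Phi(c_2)}{\Phi(c_1)},\qquad\Phi(c)=c+\frac{c^3}{3}. \tag{13}$$

An efficiency that is independent of $\phi$ and falls with $c$ can only lower $B_F/B_C$. Cuts on $\xi$ are unrestricted. In particular, one may impose the missing-energy cuts of [1] and require both the $W$ and the pair to have transverse momentum below some value $\delta$. We call the latter the balanced region.

### B. Higher orders

At fixed order, the LO SPS rate in the balanced region is of order $\delta^2$ [16]. We examine the two sources of enhanced NLO corrections.

*The quark-gluon channel.* The process $q(p_1)\,g(p_2)\to W(k_W)\,b\bar b\,q'(k)$ causes the large NLO correction to the rate [2]. It also contains $t$-channel $b$ exchange, which resembles DPS. We show that its contribution to any bounded null weight is $O(\delta^3)$.

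Take the $W$ on shell and the gluon polarization $\varepsilon$ transverse to the beams. Write ${\cal A}={\cal A}_1+{\cal A}_2$, where ${\cal A}_2$ contains the graphs in which the incoming gluon attaches to the $b$ line. In ${\cal A}_1$ the $b$ line has one vertex. A null weight therefore annihilates $|{\cal A}_1|^2$ point by point. It also annihilates the collinear counterterm, which is a convolution of the Born term.

Use components $k^\pm=k^0\pm k^3$, with $p_1$ along $+z$. The propagator denominators in ${\cal A}_2$ obey

$$2p_2\!\cdot p_{b,\bar b}\ge p_0^2,\qquad (k+k_W)^2\ge M_W^2,$$

$$-(p_2-P)^2,\;\;-(p_1-k_W)^2\;\ge\;P^+k_W^-\ge\frac{m^2M_W^2}{s},$$

where $\sqrt s$ is the collider energy. All momenta are bounded by $\sqrt s$, and the outgoing light-quark spinor has squared norm $2k^0$. Thus $|{\cal A}_2|^2=O(k^0)$. Since $k^0dy_k=dk^3$, the integral $\int dy_k|{\cal A}_2|^2$ stays bounded as $k_T\to0$.

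The same estimates apply to ${\cal A}_1$, except for the propagator with $(p_2-k)^2=-p_2^-k^+$. It is accompanied by the numerator

$$\bar u(k)\,\gamma\!\cdot\!\varepsilon\;\gamma\!\cdot\!(k-p_2)=\bar u(k)\left(2\varepsilon\!\cdot\!k+\gamma\!\cdot\!p_2\;\gamma\!\cdot\!\varepsilon\right).$$

The two terms have squared norms $O(k_T^2k^0)$ and $O(k\cdot p_2)$, and both are $O(k^+)$. These graphs therefore contribute $O(1/k^+)=O(k^-/k_T^2)$ to $|{\cal A}_1|^2$, so that $\int dy_k|{\cal A}_1|^2=O(1/k_T^2)$.

By the Cauchy-Schwarz inequality, the interference integrated over $y_k$ is $O(1/k_T)$. The parton densities, the flux and the other integration ranges are bounded. We finally integrate over $|\mathbf k_{WT}|,|\mathbf P_T|<\delta$, with $\mathbf k_T=-\mathbf k_{WT}-\mathbf P_T$. The interference gives $O(\delta^3)$ and $|{\cal A}_2|^2$ gives $O(\delta^4)$. In an unweighted count, the same channel enters at order $\delta^2\ln\delta$.

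*Soft-gluon logarithms.* The balance cuts reject a gluon emitted outside the jets with $k_T$ between about $\delta$ and a hard scale $Q$. For massless quarks, the eikonal formula gives the first-order factor

$$1+\Lambda\sum_{i<j}\mathbf T_i\!\cdot\!\mathbf T_j\,I_{ij},\qquad \Lambda=\frac{2\alpha_s}{\pi}\ln\frac Q\delta,\qquad I_{ij}=\int\frac{dy\,d\phi}{2\pi}\,\frac{k_T^2\;p_i\!\cdot\!p_j}{2\,(p_i\!\cdot\!k)(p_j\!\cdot\!k)} .$$

In the Born color state, $\mathbf T_i\cdot\mathbf T_j$ equals $-7/6$ for $qb$ and $\bar q'\bar b$. It equals $-1/3$ for $q\bar b$ and $\bar q'b$, and $+1/6$ for $q\bar q'$ and $b\bar b$.

The rapidity limits, which generate the double logarithms, do not depend on $\mathbf n$. A beam-jet integrand depends only on the position of the gluon relative to the jet, and it tends to one toward that beam. With the quark along $+z$, this gives $I_{qj}=-y_j$ and $I_{\bar q'j}=+y_j$, up to terms independent of $\mathbf n$.

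For the jet-jet term, put $z=e^{y+i\phi}$. Then

$$I_{b\bar b}=\int\frac{d^2z}{2\pi}\,\frac{|z_b-z_{\bar b}|^2}{|z-z_b|^2|z-z_{\bar b}|^2}\simeq\ln\frac{4\cosh^2(\Delta/2)}{R^2},$$

where discs of radius $R|z_j|$ are removed and the jet radius $R$ is small. The part of the factor that depends on $\mathbf n$ is therefore

$$h=1+\Lambda\left[\frac56\,(y_b-y_{\bar b})+\frac13\ln\cosh\frac\Delta2\right]. \tag{14}$$

The first term in the bracket cancels when $b$ and $\bar b$ are identified. The second is color suppressed. For $\alpha_s=0.15$ and $Q/\delta=4$, it is 6% at $\Delta=4$.

We have not computed the nonlogarithmic NLO terms in the $q\bar q'$ channel. The two results above support a modest $\kappa$, but they do not prove a numerical value. Beyond LO, membership of SPS in a given $H_\kappa$ is an assumption.

One order higher, the squared loop graphs include a region in which both incoming partons split collinearly and two separate collisions follow [17]. This region overlaps with DPS [18] and has the form (6). Our method counts it as DPS.

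## IV. Discrimination between the DPS and SPS contributions

For fixed bands, define the contrast $\Gamma=D_F/(\rho D_C)$, where $D_F$ and $D_C$ are the DPS yields. By Eqs. (6) and (13), $\Gamma$ is the mean of $r$ over $F$ divided by its mean over $C$, both taken with weight $1+c^2$.

Since $r$ is strictly increasing, $\Gamma>1$. **Gluon-fusion DPS violates the spin-one bound with $\kappa=1$ for every choice of bands and every gluon density matrix.** The factor $\alpha+\gamma c^2$ is nondecreasing, so the smallest contrast occurs at $\gamma=0$.

The integrals needed are

$$\int_0^c\frac{(1+c'^2)(7+9c'^2)}{1-c'^2}\,dc'=16\Delta-25c-3c^3,\qquad\int_0^c\frac{1+c'^2}{1-c'^2}\,dc'=\Delta-c . \tag{15}$$

Table I lists the results. They do not depend on parton distributions or on the collider energy.

| Forward band | $\rho$ | $\Gamma$, uncorrelated colors | Smallest $\Gamma$ |
|---|---|---|---|
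| $2<\Delta<3$ | 0.492 | 5.64 | 3.24 |
| $2.5<\Delta<3.5$ | 0.339 | 9.24 | 4.98 |
| $3<\Delta<4$ | 0.223 | 15.2 | 7.85 |

*Table I. Violation of the spin-one bound by DPS, for the central band $\Delta<1$. With $p_0=20$ GeV and $y_0=2.5$, as in [1], the last band is accepted for balanced pairs with $m>151$ GeV and $|Y|<0.5$.*

To turn a violation into a significance, give each event the weight $w=1$ in $F$, $w=-\kappa\rho(\xi)$ in $C$, and $w=0$ elsewhere. By Eq. (10), every background in $H_\kappa$ contributes a nonpositive amount to the mean of $\sum_iw_i$.

Let $X_{\rm red}$ be the mean contribution of the reducible backgrounds, or an upper limit on it. These are top quarks, mistagged jets and pileup. They must still be obtained from simulation or control samples.

Following the betting construction of [19], fix $t>0$ in advance, with $1+tw\ge0$, and define

$$E=e^{-tX_{\rm red}}\prod_i(1+tw_i). \tag{16}$$

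For Poisson-distributed events with density $dN$ and mean total $N$,

$$\Big\langle\prod_i(1+tw_i)\Big\rangle=e^{-N}\sum_{j\ge0}\frac1{j!}\Big[\int(1+tw)\,dN\Big]^j=\exp\Big(t\int w\,dN\Big).$$

In the absence of DPS we have $\langle E\rangle\le1$. Markov's inequality then gives ${\rm Prob}(E\ge1/p)\le p$. **Thus $\min(1,1/E)$ is a valid $p$-value against all of $H_\kappa$, at any sample size.** No SPS parameter is fitted.

The expected evidence can also be bounded. Suppose that $|w|\le1$ and $t<1$. Define $X=\int w\,dN-X_{\rm red}$ and $V=\int w^2dN$, now with DPS included. For $|a|\le t$, the logarithmic series gives $\ln(1+a)\ge a-a^2/[2(1-t)]$. Hence

$$\langle\ln E\rangle\ge tX-\frac{t^2V}{2(1-t)} .$$

For $X>0$, the choice $t=1-(1+2X/V)^{-1/2}$ yields

$$\langle\ln E\rangle\ge V+X-\sqrt{V^2+2VX}. \tag{17}$$

The right side is positive and proportional to the luminosity. A $5\sigma$ result requires $\ln E\ge15.1$.

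### A. Expected event rates

We illustrate the reach with an analytic model normalized to the yields of [1] quoted in Sec. I. The model affects the expected sensitivity but not the validity of the test.

We take balanced massless pairs, distributed uniformly in $Y$, and ignore lepton isolation. Before the jet cuts, the number of pairs above mass $m$ is taken proportional to $m^{-k}$. We choose $k=4$ for DPS and $k=3$ for SPS, so that the background has the harder spectrum.

By Eq. (12), with $y_0=2.5$, the fraction of pairs with $c_{\max}>c$ is

$$A_k(c)=(1-c^2)^{k/2}\left(1-\tfrac25\,{\rm artanh}\,c\right),\qquad c<c_*=\tanh2.5 .$$

We set $\kappa=1$ and $c_1=c_2=3/5$. For each event we take $c_3=c_{\max}$, and events with $c_{\max}<c_1$ receive zero weight. Then $\rho(c_{\max})<0.95$, so $|w|\le1$.

A component with angular shape $f(c)$ and normalization $\nu$ has

$$N=\nu\!\int_0^{c_*}\!A_kf\,dc,\qquad N_F=\nu\!\int_{c_1}^{c_*}\!A_kf\,dc,\qquad \sum_C\rho^j=\nu\!\int_0^{c_1}\!f\,dc\int_{c_1}^{c_*}\!A_k\frac{d\rho^j}{dc}\,dc . \tag{18}$$

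The last expression follows by an integration by parts in $c_{\max}$. For DPS, $f=(1+c^2)(7+9c^2)/(1-c^2)$. For SPS we list the two extreme polarizations, since any other constant $\lambda$ is a mixture of them.

| Component | $N$ | $\nu$ | $N_F$ | $\sum_C\rho$ | $\sum_C\rho^2$ | $X$ | $V$ |
|---|---|---|---|---|---|---|---|
| DPS | 173 | 31.0 | 46.8 | 17.7 | 7.9 | 29.1 | 54.8 |
| SPS, $f=1+c^2$ | 114 | 201 | 17.2 | 17.2 | 8.6 | 0 | 25.8 |
| SPS, $f=1-c^2$ | 114 | 266 | 7.4 | 17.9 | 9.0 | $-10.4$ | 16.4 |
| Reducible | 83 | – | – | – | – | subtracted | $\le83$ |

*Table II. Model expectations for 10 fb$^{-1}$ at 7 TeV in the muon channel. The totals $N$ are from [1].*

Taking the least favorable entry in each column gives $X\ge18.6$ and $V\le164$. This holds however the reducible events are distributed, provided their mean contribution is known.

Equation (17) then gives $\langle\ln E\rangle\gtrsim0.95$ per 10 fb$^{-1}$. The expected evidence reaches $5\sigma$ by 160 fb$^{-1}$, or by 90 fb$^{-1}$ without reducible backgrounds. The LHC has recorded larger samples at higher energy.

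Discarding the SPS prediction has a statistical cost. At 10 fb$^{-1}$ the model guarantees only $X/\sqrt V\ge1.4$, well below the known-background significance of [1].

With these bands, $X$ remains positive up to $\kappa=1.5$. More forward bands tolerate larger distortions. If $b=B_C/D_C$ is the ratio of SPS to DPS in the central band, the mixed sample violates Eq. (10) whenever $\kappa<\Gamma/(1+b)$.

For the last row of Table I, the model has $b<3.4$, so the violation persists up to $\kappa=3.4$. The ratio of DPS to SPS in that band is at least $\Gamma/b\simeq4.5$, compared with 1.5 after the balance cut of [1]. The band contains only 0.4 DPS events per 10 fb$^{-1}$ and is suited to high luminosity.

### B. Measurement of the effective cross section

A null weight removes every background in $H_1$. After correction for efficiency and subtraction of the reducible processes, Eq. (1) gives

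$$\sigma_{\rm eff}=\frac{\sigma_W\int w\,d\sigma_{b\bar b}}{\int w\,d\sigma_{Wb\bar b}} . \tag{19}$$

The denominator is taken over the full $Wb\bar b$ sample, SPS included. All three factors are measured, so the estimator does not rely on the LO form of the DPS distribution.

Three bands are enough to build a null weight. By Eq. (4), the vector of weights need only be orthogonal to the two vectors with components $\int_jdc$ and $\int_jc^2dc$. For band edges $\Delta=0,1,2,3$, this gives

$$\sum_iw_i=0.314\,N_1-0.965\,N_2+N_3 . \tag{20}$$

By Eq. (15), the DPS yields in these bands are in the ratio $4.15:7.48:11.51$. The combination (20) therefore retains 24% of the DPS yield in the bands and none of the LO SPS yield. In the model above, its statistical error is about 9% for 3 ab$^{-1}$, before reducible backgrounds are included.

For general $\kappa$, two bands still confine the DPS rate. Let $N_C$ and $N_F$ be the mean yields of DPS plus SPS. From $0\le B_F\le\kappa\rho B_C$ and $D_F=\Gamma\rho D_C$ we obtain, for $\kappa<\Gamma$,

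$$\frac{N_F-\kappa\rho N_C}{1-\kappa/\Gamma}\;\le\;D_F\;\le\;N_F . \tag{21}$$

The length of this interval is $\kappa(\rho B_C-B_F/\Gamma)/(1-\kappa/\Gamma)$. It is therefore at most $D_F\,\kappa b/(\Gamma-\kappa)$. At fixed $b$ and $\kappa$, the relative length falls as $e^{-\Delta}$ when the forward band is moved outward.

## V. Conclusions and Further Work

The identification of DPS in $Wb\bar b$ proposed in [1], like the template measurements that followed it, rests on a calculation of the SPS background. We have replaced that calculation by the sharp inequality (10), which leaves the normalization, polarization and pair and lepton spectra of SPS arbitrary.

Gluon-fusion DPS violates the inequality for any gluon density matrix, so the signal does not depend on the factorized form (1). Equation (16) converts a violation into a finite-sample $p$-value. Equation (19) determines $\sigma_{\rm eff}$ from measured quantities, with the LO background cancelled exactly and the NLO quark-gluon channel power suppressed.

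The gain is in the assumptions required, and the method needs more events than an analysis that trusts an SPS prediction. The luminosity estimates rest on model spectra, and the reducible backgrounds must still be determined. Beyond LO, the tolerance $\kappa$ is assumed rather than derived.

Determining $\kappa$ with the calculations of [2,3] and a detector simulation is the natural next step. It requires only ratios of angular bins at fixed $\xi$, in which the large corrections to the normalization cancel.

The method does not extend directly to the $Zb\bar b$ final state suggested in [1], because $gg\to Zb\bar b$ already contains $t$-channel $b$ exchange at LO. The charge of the $W$ forbids this channel and forces the LO pair to have spin one.
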